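# A second law on size-independent time scales for isolated interacting spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meier et al. proved that the entropy of an isolated quantum system, taken relative to an observable, stays near its equilibrium value on time average. For a nondegenerate many-body spectrum, their bound needs an averaging time exponential in the number $N$ of particles. We strengthen this second law in two ways. Under the same hypotheses, we find the optimal dependence on the number of outcomes and on the effective dimension. For interacting spins with smooth, sign-symmetric random couplings, we then remove both the spectral hypotheses and the exponential time. In the random mixed-field Ising chain, from every initial state, the observational entropy of the $y$-magnetization deviates from equilibrium by $O(N/T+\ln N)$, on average over the disorder and over any time window of length $T$. The order $N/T$ is sharp. A power-law bound holds at each individual time, and a logarithmic bound holds in two dimensions. For other magnetizations, starting from a uniform product state, the entropy density rises to a plateau in a size-independent time and does not fall back.

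## I. Introduction

A macroscopic body left alone gains entropy, and the time this takes is not exponential in its size. Deriving both facts from the Schrödinger equation requires an entropy that refers to what is measured, together with some control of the dynamics.

Meier et al. [1] obtained such control from the theory of equilibration on average [2,3]. They compared the state $\rho(t)$ with its infinite-time average $\omega$. If the effective dimension is much larger than the number of outcomes of an observable, and few energy gaps coincide, the entropies of the two states relative to that observable are close at most times. Related theorems for other entropies appear in [4,5]. The hypotheses are hard to verify for an interacting model. Moreover, for $N$ spins with nondegenerate spectrum, the bound is empty until the averaging time is of order $2^N/N$.

Finite-time results have needed other input. Quadratic models can be solved directly [6]. Igelspacher and Tumulka [7] studied entropy increase for random-matrix models, and single out realistic systems as an open problem. Vikram [8,9] showed that the decay of an autocorrelation or return probability over one interval controls later intervals, but this decay must be supplied for each model. Ćwikliński [10] supplied it for a subsystem coupled to a maximally mixed bath, in a solvable clock model and in a commuting model with logarithmic interaction range.

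Here we treat a random version of the nearest-neighbour Ising chain that illustrates the theorem of [1].

> **Equilibration time.** Consider the mixed-field Ising chain with independent, smooth, sign-symmetric couplings, and with transverse fields bounded away from zero. For every initial state and every time window of length $T\ge1$, the observational entropy of the $y$-magnetization obeys
> $$\mathbb E\,\big\langle |S[\rho(t)]-S[\omega]|\big\rangle_{\rm window}\le C\left(\frac NT+\ln N\right),$$
> with $C$ independent of $N$, of the state and of the window.

Nothing is assumed about gaps, effective dimension, eigenstate thermalization or interaction strength. A polarized initial state has zero entropy, so it satisfies the past hypothesis of [1]. Its entropy density reaches the equilibrium value, to any fixed accuracy, in a time that does not grow with $N$.

The mechanism is a dynamical counterpart of the Imry–Ma argument [11,12]. Multiplying all couplings by $1+\lambda$ rescales time by the same factor. Up to time $t$, a spin feels only about $t^D$ couplings in $D$ dimensions, and their distribution barely changes if $\lambda\ll t^{-D/2}$. Disorder therefore blurs the time by about $t^{1-D/2}$. This diverges for $D=1$ and is marginal for $D=2$. The same borderline dimension is familiar from frequency entrainment of classical oscillators [13].

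## II. Formalism

*Entropies and gap counting.* Let $(E_i)_{i=1}^r$ be a POVM with nonzero elements on a space of finite dimension $d$. Put $p_i=\mathrm{Tr}[E_i\rho]$ and $V_i=\mathrm{Tr}E_i$. The Shannon observable entropy [1] and the observational entropy [14] are
$$S_{\rm Sh}[\rho]=-\sum_i p_i\ln p_i,\qquad S_{\rm Obs}[\rho]=S_{\rm Sh}[\rho]+\sum_i p_i\ln V_i .$$
For an observable, the $E_i$ are its spectral projectors. We write $\langle\cdot\rangle_{t_0,T}$ for the average over $[t_0,t_0+T]$, and omit $t_0$ when it is zero.

Let $H$ have $d_E\geq2$ distinct eigenvalues with projectors $\Pi_\lambda$, and let $G(\varepsilon)$ be the largest number of its energy gaps in an interval of length $\varepsilon$. Define
$$\frac1{d_{\rm eff}}=\sum_\lambda\mathrm{Tr}[\Pi_\lambda\rho(0)]^2,\qquad \kappa^2=\frac{G(\varepsilon)}{d_{\rm eff}}\left(1+\frac{8\log_2d_E}{\varepsilon T}\right),\qquad \eta=\frac{\kappa\sqrt r}{2}.$$
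Let $H_2$ be the binary entropy. The main theorem of [1] states that, for $\eta<1/2$,
$$\big\langle|S_{\rm Sh}[\rho(t)]-S_{\rm Sh}[\omega]|\big\rangle_T\le\eta\ln(r-1)+H_2(\eta).\tag{1}$$
Its version for $S_{\rm Obs}$ contains the term $\eta\ln d$.

*Random lattice Hamiltonians.* Place $N=L^D$ qubits on $\{1,\dots,L\}^D$, with $L\ge2$ and the maximum-norm distance. Let
$$H=\sum_aJ_aP_a,$$
where the $P_a$ are distinct Pauli strings whose supports have diameter at most $R$. We use the following conditions.

- **(A1) Smooth disorder.** The $J_a$ are independent and $|J_a|\le J_*$. Their densities $\varphi_a\in C^2(\mathbb R)$ satisfy $\int_{\varphi_a>0}(\varphi_a'^2+\varphi_a''^2)/\varphi_a\le I$.
- **(A2) Sign symmetry.** Every $\varphi_a$ is even.
- **(A3) Ising form.** $H=\sum_xg_xX_x+H_Z$, where $H_Z$ contains only strings of $Z$ operators, and $|g_x|\ge g_0>0$.

Condition (A1) allows arbitrarily narrow distributions. One example is any shift and rescaling of the density proportional to $(1-J^2)_+^4$. The main example of (A3) is the mixed-field Ising model
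$$H=\sum_xg_xX_x+\sum_xh_xZ_x+\sum_{\langle x,y\rangle}J_{xy}Z_xZ_y .\tag{2}$$

The symbol $\mathbb E$ denotes the average over couplings. Initial states do not depend on the couplings. The state $\omega$ and all entropies are computed for each sample before averaging. Constants $C,c>0$ depend only on $D,R,J_*,I,g_0$, and $C_k$ may also depend on $k$.

*Entropy of a magnetization.* For a single-site Pauli operator $A$, let $M=N^{-1}\sum_xA_x$. We abbreviate its observational entropy by $S$, and write $M_y$ when $A=Y$. Set $\sigma(m)=H_2(\frac{1+m}2)$.

The eigenvalue $m$ of $M$ has multiplicity between $e^{N\sigma(m)}/(N+1)$ and $e^{N\sigma(m)}$, and $0\le S_{\rm Sh}\le\ln(N+1)$. Hence
$$\big|S[\rho]-N\,\mathrm{Tr}[\rho\,\sigma(M)]\big|\le\ln(N+1).\tag{3}$$
Also $\ln2-\sigma(m)=\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)}\le m^2\ln2$, so
$$0\le N\ln2-S[\rho]\le N\ln2\;\mathrm{Tr}[\rho M^2]+\ln(N+1).\tag{4}$$

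## III. Results

*The optimal second law on average.* We first determine how much gap counting can give.

**Theorem 1 (Optimal gap-counting bound).** *For every finite-dimensional system, initial state and POVM, and all $\varepsilon,T>0$,*
$$\big\langle|S_{\rm Sh}[\rho(t)]-S_{\rm Sh}[\omega]|\big\rangle_T\le2\kappa\sqrt r+\frac\kappa2\ln\left(1+\frac{\sqrt r}\kappa\right).\tag{5}$$
*The same holds for $S_{\rm Obs}$ with the additional term $\frac\kappa2\ln(\max_iV_i/\min_iV_i)$.*

**Proposition 1 (Optimality).** *Let $r\ge2$ and $n\ge\max(r,9)$ be integers. Consider all systems with nondegenerate gaps and $d_{\rm eff}\ge n$, and all observables with $r$ outcomes. The supremum of the left side of (5) at $T=\infty$ lies between two absolute multiples of $(\sqrt r+\ln n)/\sqrt n$.*

*Proof sketch.* We expand the entropy about a slightly shifted equilibrium distribution. The linear term is the expectation value of one observable, and so costs no factor $\sqrt r$. The remainder is quadratic and costs no logarithm. Appendix A gives the details and the matching examples. ∎

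For $\eta<1/2$, this improves (1) by a factor of order $\min\{\sqrt r,\ln(r/\eta)\}$. It also replaces $\eta\ln d$ by $\eta\ln d/\sqrt r$. It cannot shorten the time scale, however, because
$$\kappa^2\ge\min\left\{1,\frac{d_E-1}{\|H\|T}\right\}\quad\text{for every }\varepsilon.\tag{6}$$
Under (A1) and (A3), $d_E=2^N$ almost surely. Both facts are checked in Appendix A.

*The second law in finite time.* Our main theorem uses no spectral data.

**Theorem 2 (Size-independent equilibration).** *Assume (A1), (A3) and one of the following:*

1. *(A2) holds, and $\rho(0)$ is arbitrary.*
2. *The $g_x$ have even densities, and $\rho(0)$ is diagonal in the product eigenbasis of the $Y_x$.*

*Let $\Delta(t)=|S[\rho(t)]-S[\omega]|$ for the observable $M_y$. For all $t_0\ge0$ and $T,t\ge1$,*
$$\mathbb E\langle\Delta\rangle_{t_0,T}\le C\,(N/T+\ln N)\qquad(D=1),\tag{7}$$
$$\mathbb E\,\Delta(t)\le C\,(Nt^{-1/3}+\ln N)\qquad(D=1),\tag{8}$$
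$$\mathbb E\langle\Delta\rangle_{t_0,T}\le \frac{CN}{\sqrt{\ln(1+\min\{T,L\})}}\qquad(D=2).\tag{9}$$
*The same bounds, divided by $N$, hold for the Shannon entropy of the POVM $(\mathbb 1\pm M_y)/2$, which measures a randomly chosen spin. Conversely, if $\rho(0)$ is fully polarized along $y$ and $N\ge C$, then $\mathbb E\langle\Delta\rangle_T\ge cN/T$.*

*Proof sketch.* By (4), it suffices to bound the expectation of $M_y^2$. Sign symmetry reduces this to the autocorrelations of the operators $Y_xY_y$. These are positive definite, so their late-time averages are controlled by early times. At early times, the Lieb–Robinson bound factorizes them into single-spin autocorrelations. Rescaling the couplings shows that the latter have no persistent oscillating part. They have no static part either, because $2g_xY_x=\dot Z_x$. Appendices B and C contain the proof. ∎

Thus (7) is sharp for $1\le T\le N/\ln N$. It implies that the entropy deviation is $O(\ln N)$ on average once $T\geq N$.

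Case 2 covers the chain of [1,15] with arbitrarily weak smooth disorder in all its couplings. Give the positive fields $g_x$ independent uniform signs $s_x$. Conjugation by the $Z_x$ with $s_x=-1$ removes these signs and maps $Y_x$ to $s_xY_x$. The theorem then describes the original weakly disordered chain, prepared in a random pattern $Y_x=s_x$ and observed through $N^{-1}\sum_xs_xY_x$.

*Other observables.* A general magnetization may overlap with conserved quantities and need not relax to zero. A second law holds nevertheless, and the Ising form is not needed.

**Theorem 3 (Entropy increase without return).** *Let $D\le2$ and assume (A1) and (A2). Let $H$ consist of the terms, supported in the box, of a family on $\mathbb Z^D$ that is translation invariant in law. Let $M=N^{-1}\sum_xA_x$, where $A_x$ fails to commute with some term of this family. There is a number $q\in[0,1)$ such that, for every initial state $\varrho^{\otimes N}$, with $m=\mathrm{Tr}[\varrho A]$,*
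$$\lim_{T\to\infty}\lim_{L\to\infty}\mathbb E\,\big\langle|S[\rho(t)]/N-\sigma(qm)|\big\rangle_T=0,\tag{10}$$
$$\lim_{T,L\to\infty}\ \sup_{t_0\ge0}\ \mathbb E\,\big\langle\big(\sigma(qm)-S[\rho(t)]/N\big)_+\big\rangle_{t_0,T}=0.\tag{11}$$
*The limit in (11) is joint. For $D=1$, both statements also hold with the time average omitted and with $t\to\infty$ in place of $T\to\infty$.*

The initial entropy density tends to $\sigma(m)$, and $\sigma(qm)>\sigma(m)$ when $m\ne0$. The increase is therefore extensive. Equation (11) excludes a later decrease below the plateau, even in windows that start at exponentially late times. The theorem applies to the $z$-magnetization of (2) with all spins initially down, which are the observable and state of the main example in [1].

Sign symmetry can be dropped at times short compared with $N$.

**Theorem 4 (Arbitrarily weak disorder).** *Let $D=1$ and assume only (A1) and (A3). For every product initial state and every $t\ge1$, the entropy of $M_y$ satisfies*
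$$\mathbb E\big(N\ln2-S[\rho(t)]\big)\le C\,(N/t+t+\ln N).$$

*Fluctuation bounds.* Markov's inequality turns Theorem 2 into statements about single samples.

**Corollary 1 (Entropy fluctuations).** *Let $N\delta$ be the right side of (7) or (9), and fix the window. With probability at least $1-\delta^{1/3}$, one has $\Delta(t)<\delta^{1/3}N$ at all but a fraction $\delta^{1/3}$ of its times. For $D=1$, each $t\ge1$ and each $\epsilon>0$,*
$$\mathbb P\,[\Delta(t)\ge\epsilon N]\le\frac C\epsilon\left(t^{-1/3}+\frac{\ln N}N\right).$$

## IV. Discussion

Theorem 1 settles the optimal order of the second law on average in terms of $r$ and $d_{\rm eff}$. Theorems 2–4 show that locality and disorder can replace the spectral hypotheses altogether. For the $y$-magnetization, they reduce the guaranteed equilibration time from exponential to independent of size.

*Reversibility.* Every finite sample has recurrences, and a time-reversed state loses entropy. Neither fact contradicts (8). Recurrence times depend on the sample, and a reversed state must be tailored to its couplings. Some hypothesis on $H$ is necessary: for $H=g\sum_xX_x$, the entropy of $M_y$ oscillates forever with extensive amplitude.

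*Methods used here.* The reduction by sign symmetry is the gauge transformation of spin-glass theory [16]; see [17] for a recent use of Pauli-invariant ensembles. Transferring information between time windows with kernels of positive Fourier transform follows [8,10], and a $1/T$ lower bound from the initial transient also appears in [10]. Integration by parts in the disorder goes back to Wegner [18]. Our treatment of the marginal dimension is inspired by Aizenman and Wehr [12]. What we add is an unconditional correlation estimate for interacting models, and its extension from single spins to the entropy of a macroscopic observable at all times.

*Open questions.* The finite-time results require disorder and $D\le2$. They control the extensive entropy, but not the Shannon entropy of the $N+1$ outcomes of $M$, which is only of order $\ln N$. They do not assert monotonicity during the initial transient. In Theorem 3, the number $q$ is the conserved weight familiar from Mazur's bound [19]. Equation (11) makes $\sigma(qm)$ an asymptotic lower bound for $S[\omega]/N$. We do not prove equality when $qm\neq0$, since a finite system might relax further on a size-dependent time scale.

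## Appendix A: Proofs for the gap-counting bound

Let $p(t)$ and $\bar p$ be the outcome distributions of $\rho(t)$ and $\omega$. We use two published estimates:
$$\big\langle|\mathrm{Tr}[O(\rho(t)-\omega)]|^2\big\rangle_T\le\kappa^2\|O\|^2,\qquad\Big\langle\sum_i(p_i(t)-\bar p_i)^2\Big\rangle_T\le\kappa^2.\tag{A1}$$
The first holds for every operator $O$ [3, Theorem 1]. The second holds for every POVM, and is established in the proofs of Lemmas 2 and 4 of [1]. Mixed states reduce to pure ones by purification with an idle ancilla, which leaves $\kappa$ unchanged.

*Proof of Theorem 1.* Put $\delta=\kappa/\sqrt r$, $a_i=\bar p_i+\delta$ and $b(x,a)=x\ln(x/a)-x+a$. Convexity and $\ln y\le y-1$ give $0\le b(x,a)\le(x-a)^2/a$. Direct substitution shows that
$$S_{\rm Sh}[\rho(t)]-S_{\rm Sh}[\omega]=-\sum_i(p_i-\bar p_i)\ln a_i-\sum_ib(p_i,a_i)+\sum_ib(\bar p_i,a_i).$$
Since $\sum_i(p_i-\bar p_i)=0$, each of the last two sums lies between $0$ and
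$$\delta^{-1}\sum_i(p_i-\bar p_i)^2+r\delta.$$
By (A1), their difference has mean absolute value at most $\kappa^2/\delta+r\delta=2\kappa\sqrt r$.

The numbers $\ln a_i$ lie in an interval of length $\ln(1+1/\delta)$. Let $z$ be its midpoint. The first term equals $\mathrm{Tr}[O(\rho(t)-\omega)]$ for $O=\sum_i(z-\ln a_i)E_i$, and $\|O\|\le\frac12\ln(1+1/\delta)$. Now (A1) and Cauchy–Schwarz give (5). Centring the numbers $\ln V_i$ in the same way handles $S_{\rm Obs}$. ∎

*Proof of Proposition 1.* For the upper bound, let $T\to\infty$ with $\varepsilon$ so small that $G(\varepsilon)=1$. The right side of (5) increases with $\kappa$, and $\kappa\le n^{-1/2}$ in the limit.

For the lower bound, take the energies $2,4,8,\dots$, whose gaps are nondegenerate. Choose $k\le n$ pairs of levels and put $\alpha=\sqrt{k/n}$. Give each of these $2k$ levels the amplitude $\sqrt{\alpha/2k}$, and spread the remaining weight evenly over $2n$ other levels. Then $d_{\rm eff}\ge n$. The normalized sum and difference of the $j$th pair have probabilities $\frac\alpha{2k}(1\pm\cos\nu_jt)$, where $\nu_j$ is the gap of the pair. Unpopulated levels can be added as extra outcomes, so it suffices to use at most $r$ outcomes.

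First let $r\ge3$ and $k=\lfloor(r-1)/2\rfloor\ge r/4$. Measure these $2k$ vectors and their common complement. The average of $H_2(\cos^2\theta)$ over $\theta$ is $2\ln2-1$. The mean entropy deficit is therefore $\alpha(1-\ln2)\ge c\sqrt{r/n}$.

Next let $k=1$, and measure only the sum vector and its complement. Since $H_2'\ge\ln(1/\alpha-1)$ on $(0,\alpha]$, the mean absolute deviation is at least $\frac\alpha\pi\ln(1/\alpha-1)\ge c\ln n/\sqrt n$. The better of the two examples proves the claim. ∎

*Proof of (6).* The $d_E(d_E-1)$ gaps lie in $[-2\|H\|,2\|H\|]$, and $d_{\rm eff}\le d_E$. If $\varepsilon>4\|H\|$, one interval holds all gaps, so $\kappa\ge1$. Otherwise at most $8\|H\|/\varepsilon$ intervals cover them. Then $G(\varepsilon)\ge d_E(d_E-1)\varepsilon/(8\|H\|)$, which gives (6).

Under (A3), the discriminant of $H$ is a polynomial in the couplings. It is nonzero when $H_Z=0$ and the $g_x$ are distinct powers of two. It is therefore nonzero almost surely. ∎

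## Appendix B: Proofs for correlation bounds

This appendix assumes smooth disorder but not sign symmetry.

### 1. Locality and spectral measures

Write $A(t)=e^{iHt}Ae^{-iHt}$. Suppose $\|A\|\le1$ and $A$ is supported on at most $k$ sites. Let $H^\ell$ consist of the terms supported within distance $\ell$ of these sites, and let $A^\ell(t)$ be the evolution under $H^\ell$. The Lieb–Robinson bound gives [20; 21, Proposition 4.3]
$$\|A(t)-A^\ell(t)\|\le C_k\,e^{\gamma(v|t|-\ell)},\tag{B1}$$
with constants $\gamma>0$ and $v\ge1$, uniformly in $L$ and in the couplings.

For a Pauli string $A$, define
$$c_A(t)=2^{-N}\mathrm{Tr}[A(t)A],\qquad\Gamma_A(t)=\mathbb E\,c_A(t).$$
Expanding in energy eigenstates shows that these are the Fourier transforms of even probability measures $\mu_{A,J}$ and $\mu_A=\mathbb E\mu_{A,J}$. Their derivatives of any fixed order are bounded by nested commutators, uniformly in $L$ and $t$.

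Let $A=A_{x_1}\cdots A_{x_k}$, with the sites at mutual distances at least $n$. Apply (B1) to each factor with $\ell=\lfloor(n-1)/2\rfloor$. The truncated factors act on disjoint sites and depend on disjoint couplings. Therefore
$$\Big|\Gamma_A(t)-\prod_i\Gamma_{A_{x_i}}(t)\Big|\le C_k\,e^{\gamma(v|t|-n/2)}.\tag{B2}$$

We use the triangular kernel and its Fourier transform,
$$w_s(u)=\frac1s\Big(1-\frac{|u|}s\Big)_+,\qquad\hat w_s(\nu)=\frac{\sin^2(\nu s/2)}{(\nu s/2)^2}.$$
If $T/s$ is a positive integer, then $0\le\hat w_T\le\hat w_s$, because $|\sin j\theta|\le j|\sin\theta|$ for positive integers $j$. Positivity of $\mu_A$ then gives, for every $t$,
$$\Big|\int w_T(u)\,\Gamma_A(t+u)\,du\Big|\le\int\hat w_s\,d\mu_A=\int w_s\,\Gamma_A.\tag{B3}$$

### 2. Rescaling the couplings

Define
$$\xi_a=-\frac{(J\varphi_a)'}{\varphi_a}(J_a),\qquad\zeta_a=\frac{(J^2\varphi_a)''}{\varphi_a}(J_a),$$
$$\Xi_1=\sum_a\xi_a,\qquad\Xi_2=\sum_a\zeta_a+\sum_{a\ne b}\xi_a\xi_b.$$
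The derivatives of $\varphi_a$ vanish almost everywhere on its zero set. By the smoothness condition, $\xi_a$ and $\zeta_a$ thus have mean zero and bounded variance.

Let $F(t)=\mathrm{Tr}[BA(t)]$, with $B$ nonrandom and $\|B\|_1\le1$. It depends on $t$ and the couplings only through the products $tJ_a$. Hence
$$t\,\partial_tF=\sum_aJ_a\partial_aF,\qquad t^2\partial_t^2F=\sum_{a,b}J_aJ_b\,\partial_a\partial_bF,$$
where $\partial_a=\partial/\partial J_a$. The densities have compact support, so integration by parts produces no boundary terms and gives
$$t^j\partial_t^j\,\mathbb EF(t)=\mathbb E[\Xi_jF(t)],\qquad j=1,2.\tag{B4}$$

**Lemma 1 (Only the light cone contributes).** *Let $A$ be as in (B1) and $T\ge1$. Let $\Phi$ be a bounded function of the couplings. Suppose that for every $\ell\ge1$ there is a function $\Phi^\ell$ of the couplings in $H^\ell$ with $|\Phi-\Phi^\ell|\le Ke^{\gamma(vT-\ell)}$. Then, for $j=1,2$,*
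$$|\mathbb E[\Xi_j\Phi]|\le C_k\,T^{jD/2}\big(\|\Phi\|_2+Ke^{-\gamma T}\big),$$
*where $\|\Phi\|_2^2=\mathbb E|\Phi|^2$.*

*Proof.* Conditioning $\Xi_j$ on the couplings in $H^\ell$ restricts its sums to those couplings. Call the result $\Xi_j^\ell$. There are at most $C_k\ell^D$ such couplings, so independence gives $\|\Xi_j^\ell\|_2\le C_k\ell^{jD/2}$.

Take $\ell_0=\lceil2vT\rceil$ and write $\Phi=\Phi^{\ell_0}+\sum_{\ell\ge\ell_0}(\Phi^{\ell+1}-\Phi^\ell)$. Conditioning each term and applying Cauchy–Schwarz gives
$$|\mathbb E[\Xi_j\Phi]|\le C_k\ell_0^{jD/2}\big(\|\Phi\|_2+Ke^{-\gamma T}\big)+C_kK\sum_{\ell\ge\ell_0}\ell^{jD/2}e^{\gamma(vT-\ell)}.$$
The last sum is at most $CT^{jD/2}e^{-\gamma T}$. ∎

Apply the lemma to $\Phi=F(t)$ with $T=|t|\geq1$, and use commutator bounds for $|t|<1$. With (B4), this gives
$$|\partial_t^j\,\mathbb EF(t)|\le C_k(1+|t|)^{-j/2}\qquad(D=1,\ j=1,2).\tag{B5}$$
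In particular, (B5) applies to $\Gamma_A$. Taylor's formula and the evenness of $w_s$ show that
$$\Big|\Gamma_A(t)-\int w_s(u)\Gamma_A(t+u)\,du\Big|\le C_k\frac{s^2}t\qquad(D=1,\ 0<s\le t/2).\tag{B6}$$

### 3. The marginal dimension

For $D=2$, the same argument shows only that $\dot\Gamma_A$ is bounded. We obtain decay by using many time scales together. For a finite measure $\mu$, define
$$Q_\mu(T)=\iint\nu^2\,\hat w_T(\nu-\nu')\,d\mu(\nu)\,d\mu(\nu').$$

**Lemma 2 (No persistent oscillation).** *For $D\le2$, any single-site Pauli operator $A$ and $T\ge1$,*
$$Q_{\mu_A}(T)\le C/\sqrt{\ln2T}.$$

*Proof.* Drop the index $A$, and set
$$\Phi_T=\frac1T\int_0^T\dot\Gamma(t)\,c(t)\,dt,\qquad e(T)=\frac1{T^2}\int_0^Tt\,\dot\Gamma(t)^2\,dt.$$
Equation (B4) gives $e(T)=T^{-1}\mathbb E[\Xi_1\Phi_T]$. By (B1), Lemma 1 applies to $\Phi_T$ with $K=C$. Since $D\le2$,
$$e(T)\le C\big(\|\Phi_T\|_2+e^{-\gamma T}\big).\tag{B7}$$

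Insert the spectral representations of $\dot\Gamma$ and $c$. As $\mu_J$ is even,
$$\Phi_T=-\iint\nu\,\psi\big((\nu-\nu')T\big)\,d\mu(\nu)\,d\mu_J(\nu'),\qquad\psi(x)=\frac{1-\cos x}x,$$
with $\psi(0)=0$. We have $|\psi(x)|\le\min\{|x|/2,\,2/|x|\}$, so $\sum_{j\ge0}|\psi(2^jx)|\le4$ for every $x$.

Fix $T_0\in[1,2)$ and put $T_j=2^jT_0$. For every sample,
$$\sum_j|\Phi_{T_j}|\le4\int|\nu|\,d\mu\le C.$$
Thus $\sum_j\|\Phi_{T_j}\|_2^2\le C$, and (B7) gives $\sum_je(T_j)^2\le C$.

Splitting $[0,T_j]$ into dyadic intervals yields
$$\mathcal E_j:=\frac1{T_j}\int_0^{T_j}\dot\Gamma^2\le C2^{-j}+2\sum_{i=1}^j2^{i-j}e(T_i).$$
Young's convolution inequality gives $\sum_j\mathcal E_j^2\le C$.

Next use $2\nu\nu'=\nu^2+\nu'^2-(\nu-\nu')^2$ and $x^2\hat w_T(x)\le4/T^2$ to obtain
$$\int w_T\,\dot\Gamma^2=\iint\nu\nu'\,\hat w_T(\nu-\nu')\,d\mu\,d\mu\ \ge\ Q_\mu(T)-\frac2{T^2}.$$
Hence $Q_\mu(T_j)\le2\mathcal E_j+2T_j^{-2}$, and $\sum_jQ_\mu(T_j)^2\le C$. This sequence is nonincreasing, because $\hat w_{2T}\le\hat w_T$. Therefore $(j+1)Q_\mu(T_j)^2\le C$. Every $T\ge1$ has the form $T_j$ for some $T_0$ and $j$. ∎

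### 4. Decay of the transverse spin

Assume the Ising form. Multiply the density of one field $g_x$ by $|g_x|^{-1}$ or $g_x^{-2}$, and normalize it. Since $g_0\le|g_x|\le J_*$, the resulting *tilted* ensemble still has smooth disorder, with a larger constant $I$. All the preceding estimates apply to it.

**Lemma 3 (Transverse decay).** *For every site $x$ and every $s>0$,*
$$\int w_s\,\Gamma_{Y_x}^2\le\beta_D(s),\qquad\beta_1(s)=\frac Cs,\quad\beta_2(s)=\frac C{\sqrt{\ln(2+s)}}.$$

*Proof.* We may assume $s\ge1$, since the left side is at most one. The identity $i[H,Z_x]=2g_xY_x$ gives
$$\mu_{Y_x}(d\nu)=\nu^2\,\tilde\mu(d\nu),\qquad\tilde\mu=\mathbb E\big[\mu_{Z_x,J}/(4g_x^2)\big].$$
The measure $\tilde\mu$ is a bounded multiple of the averaged spectral measure of $Z_x$ in a tilted ensemble.

For $D=1$, it follows that $\Gamma_{Y_x}$ is a bounded multiple of the second derivative of a tilted autocorrelation. By (B5), $|\Gamma_{Y_x}(t)|\le C/(1+|t|)$. This is square integrable, and $w_s\le1/s$.

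For $D=2$, write $\nu^2\nu'^2=(\nu^2|\nu'|)\,|\nu'|$ and use Cauchy–Schwarz:
$$\int w_s\Gamma_{Y_x}^2=\iint\nu^2\nu'^2\,\hat w_s(\nu-\nu')\,d\tilde\mu\,d\tilde\mu\le\sqrt{Q_{\mu_{Y_x}}(s)\,Q_{\tilde\mu}(s)}.$$
Lemma 2 bounds both factors. ∎

## Appendix C: Proofs for the finite-time second laws

**Lemma 4 (Sign symmetry).** *If all densities are even, then every Pauli string $A$ and every initial state satisfy*
$$\mathbb E\,\mathrm{Tr}[\rho(t)A]=\mathrm{Tr}[\rho(0)A]\;\Gamma_A(t).\tag{C1}$$
*In case 2 of Theorem 2, this holds whenever $A$ is a product of $Y$ operators.*

*Proof.* For a Pauli string $U$, the Hamiltonian $UHU$ has the same law as $H$. If $UAU=\pm A$, it follows that $U\,\mathbb E[A(t)]\,U=\pm\mathbb E[A(t)]$, with the same sign. These signs, as $U$ varies, determine a Pauli string uniquely. The Pauli expansion of $\mathbb E[A(t)]$ therefore contains only $A$, with coefficient $\Gamma_A(t)$.

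In case 2 the argument applies to each $U=Z_x$. The surviving strings have $X$ or $Y$ on the support of $A$, and $\mathbb 1$ or $Z$ elsewhere. Among these, only $A$ can have a nonzero expectation in $\rho(0)$. ∎

We also use that $w_T\ge1/(2T)$ on $[-T/2,T/2]$. For a nonnegative function $f$, this gives
$$\langle f\rangle_{t_0,T}\le2\int w_T(u)\,f(t_0+T/2+u)\,du.\tag{C2}$$

*Proof of Theorem 2.* Put $W(t)=\mathbb E\,\mathrm{Tr}[\rho(t)M_y^2]\ge0$.

*Step 1: time windows.* For sites $x\ne y$ at distance $n$, choose
$$s_n=\frac T{\lceil4vT/n\rceil},\qquad\text{so that}\qquad\frac12\min\Big\{T,\frac n{4v}\Big\}\le s_n\le\frac n{4v}.$$
Apply (C2), (C1) and (B3), in that order:
$$\langle W\rangle_{t_0,T}\le\frac2N+\frac2{N^2}\sum_{x\ne y}\int w_{s_n}\Gamma_{Y_xY_y}.$$
For any $s\le n/4v$, equation (B2), Cauchy–Schwarz and Lemma 3 give
$$\int w_s\,\Gamma_{Y_xY_y}\le\beta_D(s)+Ce^{-\gamma n/4}.\tag{C3}$$
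For $D=1$ and $s=s_n$, this is at most $C(1/T+1/n)$. For $D=2$, the pairs with $n<\sqrt L$ form a fraction at most $C/L$, and we apply (C3) to the others. Summing,
$$\langle W\rangle_{t_0,T}\le\begin{cases}C\,(1/T+\ln N/N),&D=1,\\[2pt] C/\sqrt{\ln(1+\min\{T,L\})},&D=2.\end{cases}\tag{C4}$$

*Step 2: individual times.* Let $D=1$ and $t\ge3$; for $1\le t<3$ the claim is trivial. Choose $s=\min\{t^{1/3},n/4v\}\le t/2$. By (B6), by (B3) with $T=s$, and by (C3),
$$|\Gamma_{Y_xY_y}(t)|\le\frac Cs+Ce^{-\gamma n/4}+\frac{Cs^2}t\le C\Big(t^{-1/3}+\frac1n\Big).$$
Equation (C1) now gives $W(t)\le C(t^{-1/3}+\ln N/N)$.

*Step 3: entropies.* Let $T\to\infty$ in (C4). Dominated convergence bounds $\mathbb E\,\mathrm{Tr}[\omega M_y^2]$ by $C\ln N/N$ for $D=1$, and by $C/\sqrt{\ln(1+L)}$ for $D=2$. Both entropies are at most $N\ln2$, so
$$\Delta(t)\le\big(N\ln2-S[\rho(t)]\big)+\big(N\ln2-S[\omega]\big).$$
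Applying (4) to each term proves (7)–(9).

The two-outcome POVM has Shannon entropy $\sigma(\mathrm{Tr}[\rho M_y])$. Its deficit from $\ln2$ is at most $\ln2\,\mathrm{Tr}[\rho M_y^2]$, so the same argument applies.

*Step 4: sharpness.* Since $\|[H,M_y]\|\le C$, the polarized state has $|\mathrm{Tr}[\rho(t)M_y]|\ge1/2$ on an interval $[0,t_*]$ with $c\le t_*\le1$. On this interval, (3) and concavity give $S[\rho(t)]\le N\sigma(1/2)+\ln(N+1)$. Step 3 gives $\mathbb ES[\omega]=N\ln2-o(N)$. Hence $\mathbb E\Delta(t)\ge cN$ on $[0,t_*]$ for large $N$. ∎

*Proof of Theorem 3.*

*Step 1: the infinite lattice.* By (B1) and translation invariance, $\Gamma_{A_x}$ converges to a function $\Gamma$ as the distance from $x$ to the boundary grows. The convergence is locally uniform in time. By Lévy's continuity theorem, $\Gamma$ is the Fourier transform of a probability measure $\mu$, which is the weak limit of the $\mu_{A_x}$.

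The integrand defining $Q$ is continuous and nonnegative, so Lemma 2 passes to this limit:
$$\sum_\nu\nu^2\mu(\{\nu\})^2\le Q_\mu(T)\le C/\sqrt{\ln2T}\qquad\text{for all }T\ge1.$$
Thus $\mu$ has no atom away from zero. Put $q=\mu(\{0\})$ and $\mu'=\mu-q\delta_0$. Since $\mu'$ has no atoms, dominated convergence gives
$$\int w_s(\Gamma-q)^2=\iint\hat w_s(\nu-\nu')\,d\mu'\,d\mu'\longrightarrow0\qquad(s\to\infty).\tag{C5}$$

For sites away from the boundary, $-\ddot\Gamma_{A_x}(0)=4\sum_a\mathbb EJ_a^2$, summed over the terms that anticommute with $A_x$. This is a fixed positive number, and the fourth derivative is uniformly bounded. Hence $\Gamma(t)<1$ for small $t\ne0$, and so $q<1$.

*Step 2: the plateau.* Fix $k$ and expand $M^k$. In all but a fraction $o(1)$ of the terms, the $k$ sites are at distance at least $\sqrt L$ from each other and from the boundary. For such a term, the initial expectation is $m^k$. By (B2), its autocorrelation is $\Gamma(t)^k+o(1)$, uniformly on bounded time intervals. Lemma 4 gives, at fixed $t$,
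$$\mathbb E\,\mathrm{Tr}[\rho(t)M^k]\longrightarrow(m\Gamma(t))^k .$$
The cases $k=1,2$ show that $\mathbb E\,\mathrm{Tr}[\rho(t)(M-m\Gamma(t))^2]\to0$. By (3) and uniform continuity of $\sigma$,
$$\mathbb E\,\big|S[\rho(t)]/N-\sigma(m\Gamma(t))\big|\longrightarrow0.$$
Dominated convergence and (C5) now prove (10).

*Step 3: no return.* Fix an even $k$ and $s_0>0$. For $T\ge s_0$, set $s=T/\lceil T/s_0\rceil\in[s_0/2,s_0]$. Using (C2), (C1), (B3) and the expansion of Step 2,
$$\mathbb E\big\langle\mathrm{Tr}[\rho(t)M^k]\big\rangle_{t_0,T}\le2m^k\int w_s\,\Gamma^k+o(1).$$
The error vanishes as $L\to\infty$, uniformly in $t_0$ and $T\ge s_0$. By (C5), the integral tends to $q^k$ as $s_0\to\infty$. So the joint upper limit of the left side, maximized over $t_0$, is at most $2(qm)^k$.

Take $0<\epsilon<1-q$. By Markov's inequality, the averaged probability of an outcome $|M|>q|m|+\epsilon$ has upper limit at most
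$$2\left(\frac{q|m|}{q|m|+\epsilon}\right)^k.$$
As $k$ is an arbitrary even integer, this probability tends to zero. By (3), the upper limit in (11) is then at most $\sigma(qm)-\sigma(q|m|+\epsilon)$. Let $\epsilon\to0$.

*Step 4: chains.* For $D=1$, inequality (B6) passes to $\Gamma$ and gives
$$|\Gamma(t)-q|\le\int\hat w_s\,d\mu'+Cs^2/t.$$
Let $t\to\infty$ and then $s\to\infty$. This shows that $\Gamma(t)\to q$, and Step 2 gives the pointwise form of (10).

For the product $A'$ of $k$ single-site operators, (B6) and (B3) give $|\Gamma_{A'}(t)|\le\int w_s\Gamma_{A'}+C_ks^2/t$ whenever $t\geq2s$. Using this bound in Step 3, at fixed $s$ and without (C2), gives the pointwise form of (11). ∎

*Proof of Theorem 4.* Let
$$y_x(t)=\mathbb E\,\mathrm{Tr}[\rho(t)Y_x]=\partial_t\,\mathbb E\Big[\frac1{2g_x}\mathrm{Tr}[\rho(0)Z_x(t)]\Big].$$
Absorb $|g_x|^{-1}$ into a tilted density. The remaining factor $\mathrm{sgn}(g_x)$ is locally constant on the support of that density, and $g_x$ is a coupling of every $H^\ell$. The factor therefore affects neither (B4) nor Lemma 1. Equation (B5) gives $|y_x(t)|\le Ct^{-1/2}$.

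For sites $x,x'$ at distance $n$, truncate both evolved operators as in the derivation of (B2). The initial state is a product state and the couplings are independent, so
$$\big|\mathbb E\,\mathrm{Tr}[\rho(t)Y_xY_{x'}]-y_x(t)\,y_{x'}(t)\big|\le C\min\{1,e^{\gamma(vt-n/2)}\}.$$
Summing over pairs gives $\mathbb E\,\mathrm{Tr}[\rho(t)M_y^2]\le C(1/t+t/N)$. Equation (4) completes the proof. ∎
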